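\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}

\title{A short variational proof of gap opening in a cylindrical waveguide with a periodic family of small caverns.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardone, Nazarov and Perugia showed that periodically placed caverns of small
size $h$ open a gap of length $2\cP h^{3}+O(h^{7/2})$ in the Dirichlet spectrum
of a cylinder, if the period is long enough. A short proof of this theorem is
given, based on one boundary layer and the min-max principle. It treats all
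values of the Floquet parameter at once and yields the remainder $O(h^{4})$.
\end{abstract}

\section{Spectra of straight and periodic waveguides}

\subsection{The straight waveguide.}

Consider the cylinder $\Omega=\omega\times\R$ with points $x=(y,z)$, where
$\omega\subset\R^{2}$ is the interior of a simple closed $C^{\infty}$ curve. The
Dirichlet Laplacian in $\omega$ has eigenvalues
\[
0<M_{1}<M_{2}\leq M_{3}\leq\dots\to+\infty
\]
and eigenfunctions $V_{k}\in C^{\infty}(\overline{\omega})$, orthonormal in
$L^{2}(\omega)$. We choose $V_{1}>0$. By Hopf's lemma, the outward normal
derivative $\partial_{n}V_{1}$ is negative on $\partial\omega$. The spectrum of
the Dirichlet Laplacian in $\Omega$ is the ray $[M_{1},+\infty)$, so it has no
gaps.

\subsection{The periodic waveguide and its spectral bands.}

Let $\Pi\subset\Omega$ be an open set invariant under the shift $z\mapsto z+1$.
The Dirichlet Laplacian $A_{\Pi}$ is generated by the Dirichlet integral on
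$\mathring{H}^{1}(\Pi)$, the closure of $C_{c}^{\infty}(\Pi)$ in $H^{1}$. No
regularity of $\partial\Pi$ is assumed. For $\eta\in[0,2\pi]$, let
$\cH_{\Pi}(\eta)$ consist of the functions $u$ such that
\[
u(y,z+1)=e^{i\eta}u(y,z),\qquad
\kappa u\in\mathring{H}^{1}(\Pi)\ \text{ for all }\kappa\in C_{c}^{\infty}(\R^{3}).
\]
We extend them by zero to $\Omega$ and regard them as elements of
$H^{1}(\varpi^{0})$, where $\varpi^{0}=\omega\times(-\frac12,\frac12)$. The
symbols $(\,,\,)$ and $\|\cdot\|$ refer to $L^{2}(\varpi^{0})$, and so does the
word ``orthogonal''. Friedrichs' inequality reads
$M_{1}\|u\|^{2}\leq\|\nabla u\|^{2}$.

The eigenvalues of the form $\|\nabla u\|^{2}$ on $\cH_{\Pi}(\eta)$, in
increasing order, are given by the min-max principle \cite[\S 10.2]{BS}
\begin{equation}\label{minmax}
\Lambda_{p}(\eta)=\min_{\dim F=p}\ \max_{u\in F\setminus\{0\}}
\frac{\|\nabla u\|^{2}}{\|u\|^{2}}
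=\max_{\operatorname{codim}F\leq p-1}\ \inf_{u\in F\setminus\{0\}}
\frac{\|\nabla u\|^{2}}{\|u\|^{2}},
\end{equation}
where $F$ runs over subspaces of $\cH_{\Pi}(\eta)$. By Floquet theory \cite{Ku},
the functions $\Lambda_{p}$ are continuous and the essential spectrum of
$A_{\Pi}$ is the union of their ranges:
\begin{equation}\label{bands}
\sigma_{e}(A_{\Pi})=\bigcup_{p\geq1}\Upsilon_{p},\qquad
\Upsilon_{p}=\big[\min\nolimits_{\eta}\Lambda_{p}(\eta),\ \max\nolimits_{\eta}\Lambda_{p}(\eta)\big].
\end{equation}

\subsection{Gaps between the bands.}

The bands (\ref{bands}) may be separated by gaps. The aim of this paper is a
short proof of the theorem of Cardone, Nazarov and Perugia \cite{CNP} on the gap
produced by small caverns. The statement, the boundary layer $W$ and the
$2\times2$ matrix that describes the splitting of eigenvalues all come from
\cite{CNP}. The proof there uses two boundary layers, a correction term found in
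Kondratiev spaces, the lemma on almost eigenvalues, and a separate argument for
$\eta$ away from $\pi$. Here only the first boundary layer is kept, and no result
of \cite{CNP} is assumed.

Related asymptotic studies of singularly perturbed waveguides are
\cite{Na10,Na12,GNOP}. I have not had their full texts at hand and claim no
priority for the exponent $4$. Gaps opened by small periodic differential
operators are treated in \cite{BP} by regular perturbation theory.

The closest method is that of capacities \cite{Co,AFHL}, combined for multiple
eigenvalues with Colin de Verdi\`ere's lemma on small eigenvalues \cite{CdV}; see
\cite{ALM} and the abstract theory in \cite{BORS}. From it I take the idea that a
corrector shifts an eigenvalue by its energy, its $L^{2}$ norm being negligible.
The works \cite{ALM,BORS} expand about an eigenvalue of one fixed limit problem.
They start from the convergence of the spectrum and use an exact potential,
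whose asymptotics must be found separately. The corrector below is explicit,
convergence of the spectrum is not needed beforehand, and uniformity in $\eta$
comes without further work. Two other devices are classical: multiplying a
smooth function by a factor that vanishes on a hole, as in \cite{CM}, and
completing a square as in the Feshbach--Schur reduction.

\section{The gap in the spectrum of the perturbed waveguide}

\subsection{Floquet waves in the straight cylinder.}

For $\Pi=\Omega$ we write $\cH^{0}(\eta)=\cH_{\Omega}(\eta)$. The eigenfunctions
$V_{k}(y)e^{i(\eta-2\pi q)z}$, $k\geq1$, $q\in\mathbb{Z}$, form an orthonormal
basis of $L^{2}(\varpi^{0})$ and have the eigenvalues $M_{k}+(\eta-2\pi q)^{2}$.
Let $E=E(\eta)$ be the span of two of them,
\begin{equation}\label{E}
\phi_{+}=V_{1}(y)e^{i\eta z},\qquad\phi_{-}=V_{1}(y)e^{i(\eta-2\pi)z}.
\end{equation}
Their eigenvalues are $M_{1}+(t\pm\pi)^{2}$, where $t=\eta-\pi$. They cross at
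$t=0$, at the level $\Lambda^{0}=M_{1}+\pi^{2}$. All the other eigenvalues are at
least $\Lambda_{*}=\min\{M_{2},M_{1}+4\pi^{2}\}$. Hence, for every
$\eta\in[0,2\pi]$,
\begin{equation}\label{perp}
(\nabla v,\nabla\phi)=0,\quad\|\nabla v\|^{2}\geq\Lambda_{*}\|v\|^{2}
\qquad\text{for }\phi\in E,\ v\in\cH^{0}(\eta),\ v\perp E.
\end{equation}
As in \cite{CNP}, we assume that
\begin{equation}\label{ass}
M_{1}+\pi^{2}<M_{2}.
\end{equation}
Then $\Lambda^{0}<\Lambda_{*}$, and we fix a number $L\in(\Lambda^{0},\Lambda_{*})$.

\begin{remark}
A period $T$ is reduced to $1$ by a dilation, which multiplies $M_{k}$ by
$T^{2}$. Thus (\ref{ass}) is the condition $T^{2}(M_{2}-M_{1})>\pi^{2}$ that the
period be long.
\end{remark}

\subsection{The caverns.}

Fix $\cO'\in\partial\omega$ and put $\cO=(\cO',0)$. Near $\cO$ we use the
coordinates $\bx=(n,s,z)$, where $n$ is the signed distance to $\partial\omega$,
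negative in $\omega$, and $s$ is the arc length counted from $\cO'$. Let $\theta$
be any bounded nonempty domain in $\R^{3}_{-}=\{\xi\in\R^{3}:\xi_{1}<0\}$. For
small $h>0$, the cavern is
\[
\theta^{h}=\{x:\ h^{-1}\bx\in\theta\}.
\]
The waveguide $\Pi^{h}$ is obtained from $\Omega$ by removing
$\overline{\theta^{h}}$ and its integer shifts in $z$. The corresponding space,
eigenvalues and bands are denoted by $\cH^{h}(\eta)\subset\cH^{0}(\eta)$,
$\Lambda_{p}^{h}(\eta)$ and $\Upsilon_{p}^{h}$.

\subsection{The boundary layer.}

Put $\Theta=\R^{3}_{-}\setminus\overline{\theta}$. We need the decaying harmonic
function $W$ in $\Theta$ that equals $-\xi_{1}$ on $\partial\Theta$, continued by
$-\xi_{1}$ into $\theta$. It is defined as follows. Let $\mathcal{D}$ be the
completion of $C_{c}^{\infty}(\Theta)$ in the Dirichlet norm; by Sobolev's
inequality, $\mathcal{D}\subset L^{6}$. Take a real
$\zeta\in C_{c}^{\infty}(\R^{3})$ equal to $1$ near $\overline{\theta}$. Then $W$
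is the element of $-\zeta\xi_{1}+\mathcal{D}$ with the least Dirichlet integral
over $\R^{3}_{-}$. It is real, and
\begin{align}
&\int_{\R^{3}_{-}}\nabla W\cdot\nabla v\,d\xi=0\quad\text{for all }
v\in\mathring{H}^{1}(\Theta),\label{W1}\\
&\kappa\,(W+\xi_{1})\in\mathring{H}^{1}(\Theta)\quad\text{for all }
\kappa\in C_{c}^{\infty}(\overline{\R^{3}_{-}}).\label{W2}
\end{align}
Here (\ref{W1}) is the Euler equation, and (\ref{W2}) follows by writing
$W+\xi_{1}=(W+\zeta\xi_{1})+(1-\zeta)\xi_{1}$.

Outside a ball, the odd extension of $W$ in $\xi_{1}$ is harmonic and lies in
$L^{6}$, so it expands in decaying spherical harmonics. Oddness removes the
monopole and two of the three dipoles. Therefore
\begin{equation}\label{W3}
W(\xi)=-\frac{P_{\theta}}{2\pi}\frac{\xi_{1}}{|\xi|^{3}}+O(|\xi|^{-3}),
\qquad|\xi|\to\infty,
\end{equation}
and this formula may be differentiated. The number $P_{\theta}$ is the
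polarization coefficient of \cite{CNP}. The next lemma is a version of the
classical energy formula for polarization, cf.\ \cite{SS}.

\begin{lemma}\label{lemW}
The functions $W$ and $|\xi|\nabla W$ belong to $L^{2}(\R^{3}_{-})$, and
$\|\nabla W;L^{2}(\R^{3}_{-})\|^{2}=P_{\theta}>0$.
\end{lemma}

\textbf{Proof.} Both functions are square integrable on bounded sets and are
$O(|\xi|^{-2})$ at infinity. Let $B_{R}$ and $S_{R}$ be the half-ball and the
hemisphere of large radius $R$ in $\R^{3}_{-}$, and let $\rho=|\xi|$. Then
\[
\int_{B_{R}}\nabla W\cdot\nabla(W+\xi_{1})\,d\xi
=\int_{S_{R}}(W+\xi_{1})\,\partial_{\rho}W\,dS,\qquad
\int_{B_{R}}\nabla W\cdot\nabla\xi_{1}\,d\xi=\int_{S_{R}}\frac{\xi_{1}}{R}\,W\,dS.
\]
In the first identity, the part $\zeta(W+\xi_{1})$ contributes nothing by
(\ref{W1}) and (\ref{W2}), and Green's formula applies to the part
$(1-\zeta)(W+\xi_{1})$. The second identity is the divergence theorem, as $W=0$
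for $\xi_{1}=0$. Subtracting and using (\ref{W3}), we get
\[
\int_{B_{R}}|\nabla W|^{2}d\xi
=\frac{3P_{\theta}}{2\pi R^{4}}\int_{S_{R}}\xi_{1}^{2}\,dS+O(R^{-1})
=P_{\theta}+O(R^{-1}).
\]
Let $R\to\infty$. The limit is positive since $|\nabla W|=1$ in $\theta$.
\hfill$\square$

\subsection{The asymptotics of the first two eigenvalues.}

Set $\cP=P_{\theta}|\partial_{n}V_{1}(\cO')|^{2}>0$ and $\varepsilon=\cP h^{3}$.
On the two-dimensional space $E$ consider the form
\begin{equation}\label{B}
\mathcal{B}(\phi)=\|\nabla\phi\|^{2}+h^{3}P_{\theta}|\partial_{n}\phi(\cO)|^{2}.
\end{equation}
Its matrix in the orthonormal basis (\ref{E}) is
\[
\begin{pmatrix}
M_{1}+(t+\pi)^{2}+\varepsilon&\varepsilon\\
\varepsilon&M_{1}+(t-\pi)^{2}+\varepsilon
\end{pmatrix},
\]
with the eigenvalues
\begin{equation}\label{mu}
\mu_{p}^{h}(\eta)=\Lambda^{0}+t^{2}+\varepsilon
+(-1)^{p}\sqrt{4\pi^{2}t^{2}+\varepsilon^{2}},\qquad p=1,2.
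\end{equation}

\begin{theorem}\label{thA}
Assume (\ref{ass}). There are $h_{0},C_{0}>0$ such that, for all
$h\in(0,h_{0}]$, $\eta\in[0,2\pi]$ and $p=1,2$,
\begin{equation}\label{main}
\min\{\mu_{p}^{h}(\eta)-C_{0}h^{4},\,L\}\ \leq\ \Lambda_{p}^{h}(\eta)
\ \leq\ \mu_{p}^{h}(\eta)+C_{0}h^{4}.
\end{equation}
\end{theorem}

The proof occupies \S 3 and \S 4. The theorem contains the eigenvalue asymptotics
of \cite{CNP}. Indeed, fix any $\beta_{0}>0$ and let $t=\beta h^{3}$ with
$|\beta|\leq\beta_{0}h^{-5/4}$. Then $t^{2}\leq\beta_{0}^{2}h^{7/2}$, and
$\mu_{p}^{h}<L$ for small $h$. So, uniformly in such $\beta$,
\[
\Lambda_{p}^{h}(\pi+\beta h^{3})=M_{1}+\pi^{2}
+h^{3}\Big(\cP+(-1)^{p}\sqrt{\cP^{2}+4\pi^{2}\beta^{2}}\Big)+O(h^{7/2}).
\]

\subsection{Locating the gap.}

Let $h$ be so small that $\varepsilon\leq\pi^{2}$ and
$\Lambda^{0}+2\varepsilon\leq L$. Since $|t|\leq\pi$, we have
\[
(t^{2}+\varepsilon)^{2}=t^{2}(t^{2}+2\varepsilon)+\varepsilon^{2}
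\leq4\pi^{2}t^{2}+\varepsilon^{2}.
\]
Thus (\ref{mu}) gives $\mu_{1}^{h}\leq\Lambda^{0}$, and clearly
$\mu_{2}^{h}\geq\Lambda^{0}+2\varepsilon$. Both are equalities at $t=0$. By
(\ref{main}),
\begin{equation}\label{edges}
\big|\max\nolimits_{\eta}\Lambda_{1}^{h}(\eta)-\Lambda^{0}\big|\leq C_{0}h^{4},\qquad
\big|\min\nolimits_{\eta}\Lambda_{2}^{h}(\eta)-\Lambda^{0}-2\cP h^{3}\big|\leq C_{0}h^{4}.
\end{equation}
For $C_{0}h<\cP$ the minimum exceeds the maximum. No band meets the open interval
between them, because $\Lambda_{p}^{h}\geq\Lambda_{2}^{h}$ for $p\geq2$. In view
of (\ref{bands}), we obtain the main theorem of \cite{CNP}, with $h^{4}$ in place
of $h^{7/2}$.

\begin{theorem}\label{thB}
Assume (\ref{ass}). There are $h_{0},c_{0}>0$ such that, for $h\in(0,h_{0}]$, the
first band $\Upsilon_{1}^{h}$ of the essential spectrum of the Dirichlet
Laplacian in $\Pi^{h}$ is followed by a gap. Its endpoints satisfy
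(\ref{edges}), and its length $l(h)$ satisfies
\[
|l(h)-2\cP h^{3}|\leq c_{0}h^{4},\qquad
\cP=P_{\theta}|\partial_{n}V_{1}(\cO')|^{2}>0.
\]
\end{theorem}

\section{The corrector}

From now on $h$ is small. The constants $C$, and those in the $O$-symbols, do not
depend on $h$, on $\eta\in[0,2\pi]$, or on the functions $\phi$, $u$, $v$.

\begin{lemma}\label{lemC}
There is a linear map $\phi\mapsto w_{\phi}$ from $E$ to $\cH^{0}(\eta)$ such
that $w_{\phi}\perp E$ and
\begin{align}
&\phi+w_{\phi}\in\cH^{h}(\eta),\label{c1}\\
&\|w_{\phi}\|\leq Ch^{5/2}\|\phi\|,\label{c2}\\
&\|\nabla w_{\phi}\|^{2}=h^{3}P_{\theta}|\partial_{n}\phi(\cO)|^{2}
+O(h^{4})\|\phi\|^{2},\label{c3}\\
&|(\nabla w_{\phi},\nabla v)|\leq Ch^{5/2}\|\phi\|\,\|\nabla v\|
\quad\text{for all }v\in\cH^{h}(\eta).\label{c4}
\end{align}
\end{lemma}

We first construct a function $w_{\phi}^{0}$ with the properties
(\ref{c1})--(\ref{c4}), and then make it orthogonal to $E$. By homogeneity we
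take $\|\phi\|=1$ in the estimates.

\subsection{The ansatz.}

Put $r=|\bx|$. Fix $d\in(0,\frac12)$ so small that $\bx$ is a smooth chart of
$\overline{\varpi^{0}}$ on the half-ball $\{r\leq d,\ n\leq0\}$. Choose smooth
cut-off functions $\chi$ and $\chi_{1}$, independent of $h$ and supported in
$\{r<d\}$, with $\chi=1$ near $r=0$ and $\chi_{1}=1$ near
$\operatorname{supp}\chi$. Functions supported in the half-ball are viewed both
on $\varpi^{0}$ and on $\R^{3}_{-}$, with zero extension. Define
\begin{equation}\label{ansatz}
w_{\phi}^{0}=g\,W_{h},\qquad g=\chi\,\frac{\phi}{n},\qquad W_{h}(\bx)=hW(\bx/h).
\end{equation}
Since $V_{1}$ is smooth and vanishes for $n=0$, the function $g$ is smooth up to
the boundary, and
\begin{equation}\label{g}
g(0)=b:=\partial_{n}\phi(\cO),\qquad|g|+|\nabla_{\bx}g|\leq C.
\end{equation}
Keeping the whole quotient $\phi/n$, rather than its value $b$, makes the
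Dirichlet condition hold exactly. Indeed,
\[
\phi+w_{\phi}^{0}=(1-\chi)\phi+g\,(W_{h}+n).
\]
The first term vanishes near $\overline{\theta^{h}}$, and the second lies in
$\mathring{H}^{1}(h\Theta)$ by (\ref{W2}). This proves (\ref{c1}) for
$w_{\phi}^{0}$.

\subsection{The energy and the discrepancy.}

Write $\|\cdot\|_{-}$ for the norm of $L^{2}(\R^{3}_{-},d\bx)$. By Lemma
\ref{lemW} and scaling,
\begin{equation}\label{scale}
\|\nabla_{\bx}W_{h}\|_{-}^{2}=h^{3}P_{\theta},\qquad
\|W_{h}\|_{-}+\|r\nabla_{\bx}W_{h}\|_{-}\leq Ch^{5/2}.
\end{equation}
This gives (\ref{c2}). If $u$ and $v$ are supported in the half-ball, then
\begin{equation}\label{chart}
(\nabla u,\nabla v)=\int_{\R^{3}_{-}}A\nabla_{\bx}u\cdot\nabla_{\bx}\overline{v}\,d\bx,
\qquad A=\operatorname{diag}(J,J^{-1},J),\quad J=1+n\varkappa(s),
\end{equation}
where $\varkappa$ is the curvature of $\partial\omega$. As $A=I+O(r)$, it follows
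from (\ref{g}) that $|g-b|+|gA-bI|\leq Cr$ in the whole of $\R^{3}_{-}$. Now
$\nabla_{\bx}w_{\phi}^{0}=g\nabla_{\bx}W_{h}+W_{h}\nabla_{\bx}g$, so
(\ref{scale}) yields
\begin{equation}\label{key}
\|\nabla_{\bx}w_{\phi}^{0}-b\nabla_{\bx}W_{h}\|_{-}
+\|A\nabla_{\bx}w_{\phi}^{0}-b\nabla_{\bx}W_{h}\|_{-}\leq Ch^{5/2}.
\end{equation}
Inserting (\ref{key}) into (\ref{chart}) gives
$\|\nabla w_{\phi}^{0}\|^{2}=|b|^{2}h^{3}P_{\theta}+O(h^{3/2}\cdot h^{5/2})$,
which is (\ref{c3}). For $v\in\cH^{h}(\eta)$ it gives, with Friedrichs'
inequality,
\[
(\nabla w_{\phi}^{0},\nabla v)=(\nabla w_{\phi}^{0},\nabla(\chi_{1}v))
=b\int_{\R^{3}_{-}}\nabla_{\bx}W_{h}\cdot\nabla_{\bx}(\overline{\chi_{1}v})\,d\bx
+O(h^{5/2})\|\nabla v\|.
\]
The integral vanishes by (\ref{W1}), because
$\chi_{1}v\in\mathring{H}^{1}(h\Theta)$. This is (\ref{c4}).

\subsection{Orthogonalization.}

Let $K\phi$ be the orthogonal projection of $w_{\phi}^{0}$ onto $E$. By
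(\ref{c2}), the linear operator $K:E\to E$ has norm at most
$Ch^{5/2}\leq\frac12$. Put
\[
\psi=-(I+K)^{-1}K\phi,\qquad w_{\phi}=w_{\phi}^{0}+(\psi+w_{\psi}^{0}).
\]
The projection of $w_{\phi}$ onto $E$ is $K\phi+(I+K)\psi=0$. The added function
$\psi+w_{\psi}^{0}$ belongs to $\cH^{h}(\eta)$, and its $H^{1}$ norm is at most
$C\|\psi\|\leq Ch^{5/2}$. Since $\|\nabla w_{\phi}^{0}\|\leq Ch^{3/2}$, all of
(\ref{c1})--(\ref{c4}) pass from $w_{\phi}^{0}$ to $w_{\phi}$. Lemma \ref{lemC}
is proved. \hfill$\square$

\section{Justification of the eigenvalue asymptotics}

Let $e_{1},e_{2}\in E$ be orthonormal eigenvectors of the form (\ref{B}), with
the eigenvalues $\mu_{p}=\mu_{p}^{h}(\eta)$. Since $w_{\phi}\perp E$, formulas
(\ref{perp}), (\ref{c2}) and (\ref{c3}) show that, for $\phi\in E$,
\begin{equation}\label{ritz}
\|\nabla(\phi+w_{\phi})\|^{2}=\mathcal{B}(\phi)+O(h^{4})\|\phi\|^{2},\qquad
\|\phi\|^{2}\leq\|\phi+w_{\phi}\|^{2}\leq(1+Ch^{5})\|\phi\|^{2}.
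\end{equation}

\subsection{The upper bound.}

The functions $\phi+w_{\phi}$ with $\phi\in\operatorname{span}(e_{1},\dots,e_{p})$
form a $p$-dimensional subspace of $\cH^{h}(\eta)$. By (\ref{ritz}), the Rayleigh
quotient on this subspace is at most $\mu_{p}+Ch^{4}$. The first formula in
(\ref{minmax}) gives the upper bound in (\ref{main}).

\subsection{The lower bound.}

Let $0\leq\lambda\leq L$ and $Q(u,v)=(\nabla u,\nabla v)-\lambda(u,v)$. Given
$u\in\cH^{h}(\eta)$, let $\phi$ be its orthogonal projection onto $E$ and write
\[
u=(\phi+w_{\phi})+v.
\]
By Lemma \ref{lemC}, $v\in\cH^{h}(\eta)$ and $v\perp E$. So (\ref{perp}) gives
$Q(\phi,v)=0$ and $Q(v,v)\geq\delta\|\nabla v\|^{2}$, where
$\delta=1-L/\Lambda_{*}>0$. By (\ref{c2}), (\ref{c4}) and Friedrichs' inequality,
$|Q(w_{\phi},v)|\leq Ch^{5/2}\|\phi\|\,\|\nabla v\|$. Using (\ref{ritz}) and then
completing the square in $\|\nabla v\|$, we find
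\begin{align}
Q(u,u)&=Q(\phi+w_{\phi},\phi+w_{\phi})+2\operatorname{Re}Q(w_{\phi},v)+Q(v,v)\nonumber\\
&\geq\mathcal{B}(\phi)-(\lambda+Ch^{4})\|\phi\|^{2}
-2Ch^{5/2}\|\phi\|\,\|\nabla v\|+\delta\|\nabla v\|^{2}\nonumber\\
&\geq\mathcal{B}(\phi)-(\lambda+C_{0}h^{4})\|\phi\|^{2},\label{low}
\end{align}
with $C_{0}$ independent of $\lambda$. The discrepancy $O(h^{5/2})$ has entered
only through its square, which is why no further corrector is needed.

Take $\lambda=\min\{\mu_{p}-C_{0}h^{4},L\}$. It is positive for small $h$, as
$\mu_{p}\geq M_{1}$. If $u$ is orthogonal to $e_{1},\dots,e_{p-1}$ (no condition
for $p=1$), then so is $\phi$, whence $\mathcal{B}(\phi)\geq\mu_{p}\|\phi\|^{2}$.
By (\ref{low}), $\|\nabla u\|^{2}\geq\lambda\|u\|^{2}$ on this subspace of
codimension at most $p-1$. The second formula in (\ref{minmax}) gives
$\Lambda_{p}^{h}(\eta)\geq\lambda$, the lower bound in (\ref{main}). This proves
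Theorem \ref{thA}, and with it Theorem \ref{thB}. \hfill$\square$

\end{document}
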